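\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\proofname}{\textnormal{\textsc{Proof}}}

\newcommand{\sect}[2]{\par\vskip20pt\setcounter{section}{#1}%
\setcounter{theorem}{0}\centerline{\bf \S\;#1 \ #2}\nobreak\vskip12pt}
\newcommand{\subs}[2]{\par\bigskip\noindent{\bf - #1 - #2}\par\nobreak\bigskip}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\dd}{\mathfrak d}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\KM}{\mathbb K}
\newcommand{\OC}{\mathcal O}
\newcommand{\RC}{\mathcal R}
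\newcommand{\DC}{\mathcal D}
\newcommand{\RD}{\mathsf R}
\newcommand{\ud}{\mathsf u}
\newcommand{\bo}{\mathbin{\bar\otimes}}
\newcommand{\ho}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\CYB}{CYB}
\DeclareMathOperator{\Braid}{Braid}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{On the classification of braidings of Lie bialgebras,
and a closed formula for lifts of classical $r$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Enriquez, Gavarini and Halbout proved that the dual formal group $G^*$ of a
quasitriangular Lie bialgebra $(\g,r)$ has only one braiding with the quadratic
term prescribed by $r$. This braiding is generated by a unique lift of $r$, and
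they left open the problem of computing it. We classify all braidings of $G^*$,
for any finite-dimensional Lie bialgebra and with no condition on the quadratic
term, and we show that each of them is the restriction of a Weinstein-Xu
braiding. We prove that the lift is one half of the scalar square of a
Campbell-Baker-Hausdorff series in the double of $\g$. We also classify quantum
braidings and express $\log R$, to all orders in $\hbar$, through a Casimir
element.
\end{abstract}

\sect{0}{Outline of results}

\subs{a}{Lie bialgebras}

Throughout, $(\g,[-,-],\delta)$ is a finite-dimensional Lie bialgebra over a
field $\KM$ of characteristic zero. We write $\h=\g^*$ for the dual Lie
bialgebra, so
$\langle[\xi,\eta],x\rangle=\langle\xi\otimes\eta,\delta(x)\rangle$, and
$(e_i)$, $(e^i)$ for dual bases of $\g$ and $\h$. An endomorphism $D$ of $\g$
acts on $\h$ by $D\cdot\xi=-\xi\circ D$. The double $\dd=\g\oplus\h$ is the Lie
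algebra containing $\g$ and $\h$ as subalgebras for which the form
$$(x+\xi\,|\,y+\eta)=\langle\xi,y\rangle+\langle\eta,x\rangle$$
is invariant.

Let $G^*$ be the formal Poisson group of $\h$, with function ring
$(\OC,\Delta,\epsilon)$ and maximal ideal $\m$. Then $\m/\m^2=\g$, the Poisson
bracket induces the bracket of $\g$, and $\Delta-\Delta^\op$ induces $\delta$.
We compute with points $u=e^\xi$ of $G^*$, whose coordinates lie in the maximal
ideal of a formal series algebra. They multiply by the
Campbell-Baker-Hausdorff (CBH) series.

A {\it quasitriangular structure} on $\g$ is an element $r\in\g\otimes\g$ such
that\footnote{In \cite{EGH}, $\delta$ is written with the opposite sign. The
group $G^*$ is the same, since the axioms used there force $\Delta-\Delta^\op$
to induce $x\mapsto[x\otimes1+1\otimes x,r]$.}
$\delta(x)=[x\otimes1+1\otimes x,r]$ and
$$\CYB(r):=[r^{1,2},r^{1,3}]+[r^{1,2},r^{2,3}]+[r^{1,3},r^{2,3}]=0.$$
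It gives Lie algebra morphisms $r_\pm:\h\to\g$, where
$r_+(\xi)=(\xi\otimes\id)(r)$ and $r_-(\eta)=-(\id\otimes\eta)(r)$.

\subs{b}{Braidings and lifts}

\begin{defi}\label{def:braid}
$\Braid(\g)$ is the set of continuous Poisson automorphisms $\RC$ of
$\OC\bo\OC$ such that
\begin{description}
\item[($\alpha$)] $(\epsilon\otimes\id)\RC=\epsilon\otimes\id$ and
$(\id\otimes\epsilon)\RC=\id\otimes\epsilon$;
\item[($\beta$)] $\RC\Delta=\Delta^\op$;
\item[($\gamma$)] $(\Delta\otimes\id)\RC=\RC^{1,3}\RC^{2,3}(\Delta\otimes\id)$
and $(\id\otimes\Delta)\RC=\RC^{1,3}\RC^{1,2}(\id\otimes\Delta)$.
\end{description}
Its elements are called braidings of $G^*$.
\end{defi}

By ($\alpha$), $\RC-\id$ takes its values in $\m\bo\m$. It therefore induces a
linear map $[\RC-\id]:\g\oplus\g\to\g\otimes\g$, the {\it quadratic term} of
$\RC$. The definition of \cite{EGH} has a fourth axiom, which prescribes this
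term by means of a given $r$. We do not impose it.

For $f,g$ in the square of the maximal ideal of $\OC^{\bar\otimes k}$, let
$f\star g$ be their CBH series for the Poisson bracket, and let $V_f=\{f,-\}$.

\begin{defi}[\cite{EGH}]
A lift of a quasitriangular structure $r$ is an element $\rho\in\m\bo\m$ whose
class in $\g\otimes\g$ is $r$, such that $\exp(V_\rho)\Delta=\Delta^\op$ and
\begin{equation}\label{hex}
(\Delta\otimes\id)(\rho)=\rho^{1,3}\star\rho^{2,3},\qquad
(\id\otimes\Delta)(\rho)=\rho^{1,3}\star\rho^{1,2}.
\end{equation}
\end{defi}

\subs{c}{The unicity theorem}

\begin{theorem}[{\cite[0.3, 0.6, 0.7, 0.8]{EGH}}]\label{thm:EGH}
Let $r$ be a quasitriangular structure on $\g$. Exactly one braiding $\RC_r$ has
quadratic term $(x,y)\mapsto[r,x\otimes1+1\otimes y]$, namely the braiding of
Weinstein and Xu \cite{WX}. There is exactly one lift $\rho_r$ of $r$, and
$\RC_r=\exp(V_{\rho_r})$. For any quantization $(U,R)$ of $(\g,r)$, $\rho_r$ is
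the classical limit of $\hbar\log R$.
\end{theorem}

This theorem leaves two problems. It does not cover other quadratic terms, or
Lie bialgebras which are not quasitriangular. Moreover, $\rho_r$ is obtained
from a quantization or by successive approximations, and the problem of finding
an explicit formula is raised in \cite[\S0.k]{EGH}. We solve both problems.

\subs{d}{Classification of braidings}

Let $\Der(\g)$ be the Lie algebra of derivations of $(\g,[-,-])$.

\begin{defi}
$\Inf(\g)$ is the set of pairs $L=(L_+,L_-)$ of Lie algebra morphisms
$\h\to\Der(\g)$ such that
\begin{gather}
[\xi,\eta]=L_+(\xi)\cdot\eta-L_-(\eta)\cdot\xi\qquad(\xi,\eta\in\h),
\label{I1}\\
\sum_i\ad(e_i)\otimes L_+(e^i)+\sum_iL_-(e^i)\otimes\ad(e_i)=0.\label{I2}
\end{gather}
Its elements are called infinitesimal braidings.
\end{defi}

For any pair $L$ of linear maps $\h\to\End(\g)$, and $x,y\in\g$, we set
$$X_L(x,y)=\sum_ie_i\otimes L_+(e^i)y-\sum_iL_-(e^i)x\otimes e_i.$$

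\begin{theorem}\label{thm:class}
Let $\g$ be any finite-dimensional Lie bialgebra. The relation $[\RC-\id]=X_L$
defines a bijection $\Braid(\g)\to\Inf(\g)$.
\end{theorem}

\noindent The braiding $\RC_r$ corresponds to $L_\pm=\ad\circ\,r_\pm$.

\subs{e}{All braidings come from Weinstein-Xu braidings}

If $\g$ is a Lie sub-bialgebra of $\hat\g$, then $\OC$ is a Poisson Hopf
subalgebra of the corresponding ring $\hat\OC$.

\begin{theorem}\label{thm:ext}
Let $\g$ be any finite-dimensional Lie bialgebra and $\RC\in\Braid(\g)$. There
is a quasitriangular Lie bialgebra $(\hat\g,\hat r)$ of dimension at most
$3\dim\g$, containing $\g$ as an ideal and a sub-bialgebra, such that
$\RC_{\hat r}$ preserves $\OC\bo\OC$ and restricts to $\RC$.
\end{theorem}

\noindent The pair $(\hat\g,\hat r)$ is explicit, see (\ref{rhat}). One cannot
always take $\hat\g=\g$ (Remark \ref{rem:ex}), but one can when $\g$ has no
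center.

\begin{theorem}\label{thm:center}
If the center of $\g$ is zero, then $r\mapsto\RC_r$ is a bijection from the set
of quasitriangular structures on $\g$ to $\Braid(\g)$. If the center is not zero
and $\Braid(\g)\neq\emptyset$, this map is not bijective.
\end{theorem}

\subs{f}{A closed formula for lifts}

\begin{theorem}\label{thm:formula}
For any finite-dimensional quasitriangular Lie bialgebra $(\g,r)$, we have
$$\rho_r(e^\xi,e^\eta)=\frac12\Big(\log\big(e^{r_+(\xi)}e^\eta\big)\,\Big|\,
\log\big(e^{r_+(\xi)}e^\eta\big)\Big),$$
where the CBH series is computed in the double $\dd$.
\end{theorem}

\noindent This gives the value of the universal lift of \cite{EGH} on every
$(\g,r)$. It shows that $\rho_r$ is even, and that it converges near the unit
when $\KM=\mathbb R$ or $\mathbb C$. For $\mathfrak{sl}_2$, it is an elementary
function (Subsection 3.d).

\subs{g}{Quantum versions}

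Etingof and Kazhdan constructed an equivalence $Q$ from Lie bialgebras over
$\KM[[\hbar]]$ to quantized universal enveloping (QUE) algebras, compatible with
classical limits \cite[Theorem 2.1]{EK2}. So every quantized formal series Hopf
(QFSH) algebra quantizing $\OC$ has the form $\OC_\hbar=Q(\h_\hbar)^*$, where
$\h_\hbar$ is the dual of a deformation $\g_\hbar$ of $\g$ over $\KM[[\hbar]]$.
Let $\Braid(\OC_\hbar)$ be the set of continuous $\KM[[\hbar]]$-algebra
automorphisms of $\OC_\hbar\bo\OC_\hbar$ satisfying ($\alpha$), ($\beta$),
($\gamma$). Define $\Inf(\g_\hbar)$ as above, over $\KM[[\hbar]]$.

\begin{theorem}\label{thm:quant}
There is a bijection $\Braid(\OC_\hbar)\to\Inf(\g_\hbar)$ which reduces modulo
$\hbar$ to that of Theorem \ref{thm:class}. In particular, taking
$\g_\hbar=\g[[\hbar]]$, every braiding of $G^*$ can be quantized.
\end{theorem}

\noindent We also show that for any quantization $(U,R)$ of $(\g,r)$, $\log R$
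is obtained by normally ordering a Casimir element of the quantum double
(Theorem \ref{thm:logR}).

\subs{h}{Earlier work}

Braidings of Hopf algebras are due to Reshetikhin \cite{Re}. Their classical
limits were studied in \cite{GH} and \cite{EGH}. For semisimple $\g$, the
classical limit of $R$ is known as a product of noncommuting factors involving
dilogarithms (\cite{Re}; see also \cite{BS,Ts}).

If one forgets Poisson structures, the passage from braidings to matched pairs
of groups is due to Lu, Yan and Zhu \cite{LYZ}; see \cite{FS} for Hopf algebras.
The corresponding infinitesimal objects are post-Lie algebras (see \cite{BGST}).
Section 1 adds the Poisson condition to this dictionary. For abelian $\g$, our
$\hat r$ is an $r$-matrix on a semidirect product of the kind studied in
\cite{BGN}.

Lemma \ref{lem:LR} is Rutishauser's identity for the LR algorithm. The
interpolation of such algorithms by Hamiltonian flows goes back to Symes
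\cite{Sy}. The closest result to Theorem \ref{thm:formula} is that of Hoffmann,
Kellendonk, Kutz and Reshetikhin \cite{HKKR}: on Coxeter symplectic leaves of a
simple group, the flow of $\frac12(\log g,\log g)$ interpolates the
factorization map. What is new here is that a function of this type solves
(\ref{hex}), for every $(\g,r)$. Finally, the proof of Theorem \ref{thm:logR}
adapts a computation of Etingof and Gelaki \cite{EG}, which relates powers of
the Drinfeld element to twisted powers of the $R$-matrix.

\subs{i}{Plan of the paper}

\noindent Section 1 describes braidings by bicrossed products and proves Theorem
\ref{thm:class}.

\smallskip\noindent Section 2 constructs $(\hat\g,\hat r)$ and proves Theorems
\ref{thm:ext} and \ref{thm:center}.

\smallskip\noindent Section 3 proves Theorem \ref{thm:formula} and gives its
consequences.

\smallskip\noindent Section 4 contains the quantum results.

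\sect{1}{Classification of braidings}

Let $\kk=\h\oplus\h$. For $\xi\in\h$, we write $\xi_1=(\xi,0)$ and
$\xi_2=(0,\xi)$. Let $s:\kk\to\h$ be the map $\xi_1+\eta_2\mapsto\xi+\eta$. We
call {\it bicrossing} a Lie bialgebra structure on $\kk$ for which
$\xi\mapsto\xi_1$, $\xi\mapsto\xi_2$ and $s$ are Lie bialgebra morphisms. We
then denote by $\Gamma$ the formal Poisson group of $\kk$, and by
$u\mapsto u_1$, $u\mapsto u_2$ the two morphisms $G^*\to\Gamma$. We use the
equivalence between Lie bialgebras and formal Poisson groups \cite{Dr1}.

\subs{a}{Braidings and bicrossings}

\begin{proposition}\label{prop:bic}
Bicrossings are in bijection with braidings. The braiding of a bicrossing is
$\RC(f)=f\circ\Phi$, where
\begin{equation}\label{Phi}
\Phi(u,v)=(u',v')\quad\Longleftrightarrow\quad v_2u_1=u'_1v'_2\ \text{ in }
\Gamma.
\end{equation}
Its quadratic term is given by
\begin{equation}\label{quad}
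\big\langle\xi\otimes\eta,[\RC-\id](x,y)\big\rangle
=-\big\langle[\xi_1,\eta_2],(x,y)\big\rangle.
\end{equation}
\end{proposition}

\begin{proof}
Any automorphism $\RC$ is induced by a formal map, which we write
$\Phi(u,v)=(v\triangleright u,v\triangleleft u)$. Axiom ($\alpha$) says that
$\Phi$ fixes the points $(u,1)$ and $(1,v)$. Axiom ($\beta$) says that
$(v\triangleright u)(v\triangleleft u)=vu$. Axiom ($\gamma$) says that
\begin{align*}
v\triangleright(uu')&=(v\triangleright u)
 \big((v\triangleleft u)\triangleright u'\big),
& v\triangleleft(uu')&=(v\triangleleft u)\triangleleft u',\\
(vv')\triangleleft u&=\big(v\triangleleft(v'\triangleright u)\big)
 (v'\triangleleft u),
& (vv')\triangleright u&=v\triangleright(v'\triangleright u).
\end{align*}

Let a bicrossing be given. The maps $(u,v)\mapsto u_1v_2$ and
$(u,v)\mapsto v_2u_1$ from $G^*\times G^*$ to $\Gamma$ are Poisson, and their
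differentials are bijective. So (\ref{Phi}) defines a Poisson automorphism. It
clearly satisfies ($\alpha$). We get ($\beta$) by applying to (\ref{Phi}) the
morphism $\Gamma\to G^*$ which integrates $s$. We get ($\gamma$) by reordering
$v_2u_1u'_1$ and $v_2v'_2u_1$ in two steps.

Conversely, let $\RC$ be a braiding. Define a product on $G^*\times G^*$ by
$$(u,v)(u',v')=\big(u(v\triangleright u'),(v\triangleleft u')v'\big).$$
It has unit $(1,1)$ by ($\alpha$) and is associative by the four identities
above, so it is a formal group law. It is composed of $\Phi$, a permutation and
products in $G^*$, so it is Poisson for the product Poisson structure. The maps
$u\mapsto(u,1)$, $v\mapsto(1,v)$ and $(u,v)\mapsto uv$ are Poisson, and they are
group morphisms by ($\alpha$) and ($\beta$). So the tangent Lie bialgebra is a
bicrossing. Since $(u,1)(1,v)=(u,v)$ and $(1,v)(u,1)=\Phi(u,v)$, the two
constructions are inverse to each other.

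Finally, $e^{\eta_2}e^{\xi_1}=e^{\xi'_1}e^{\eta'_2}$ implies
$\xi'_1+\eta'_2=\xi_1+\eta_2-[\xi_1,\eta_2]$ up to terms of order $\geq3$. This
is (\ref{quad}).
\end{proof}

\subs{b}{Proof of Theorem \ref{thm:class}}

An antisymmetric bracket on $\kk$ extending those of the two summands can be
written
\begin{equation}\label{mixed}
[\xi_1,\eta_2]=\big(L_+(\xi)\cdot\eta\big)_2-\big(L_-(\eta)\cdot\xi\big)_1
\end{equation}
for a unique pair of linear maps $L_\pm:\h\to\End(\g)$. The right side of
(\ref{quad}) is then $\langle\xi\otimes\eta,X_L(x,y)\rangle$. The cobracket of a
bicrossing has to be the direct sum cobracket, and $s$ preserves it. So it
remains to show that (\ref{mixed}) and this cobracket form a bicrossing if and
only if $L\in\Inf(\g)$. There are three conditions to examine.

\smallskip
{\it The map $s$.} It preserves brackets if and only if (\ref{I1}) holds. We
assume this from now on.

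\smallskip
{\it The Jacobi identity.} The Jacobiator of $\kk$ takes its values in
$\Ker(s)$, and an element of $\Ker(s)$ is zero as soon as one of its two
components is. The second component of
$$[[\xi_1,\xi'_1],\eta_2]-[\xi_1,[\xi'_1,\eta_2]]+[\xi'_1,[\xi_1,\eta_2]]$$
is $\big(L_+([\xi,\xi'])-[L_+(\xi),L_+(\xi')]\big)\cdot\eta$. Exchanging the
indices $1$ and $2$, the first component is the same expression with $L_-$ in
place of $L_+$. So the Jacobi identity holds if and only if $L_+$ and $L_-$ are
Lie algebra morphisms.

\smallskip
{\it The cocycle condition.} The Lie algebra $\kk^*$ is the direct product
$\g\oplus\g$. The transpose of the bracket of $\kk$ must be a $1$-cocycle with
values in the direct sum of modules
$$\wedge^2(\g\oplus\g)=\wedge^2\g\oplus(\g\otimes\g)\oplus\wedge^2\g.$$
Its value on $(x,y)$ is $(\delta(x),-X_L(x,y),\delta(y))$, and the outer
components are cocycles. The cocycle identity for $X_L$ on pairs $(x,0),(x',0)$
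says that each $L_-(e^i)$ is a derivation. On pairs $(0,y),(0,y')$, it says the
same of $L_+(e^i)$. On pairs $(x,0),(0,y)$, it reads
$$\sum_i[x,e_i]\otimes L_+(e^i)y+\sum_iL_-(e^i)x\otimes[y,e_i]=0,$$
which is (\ref{I2}). \qed

\sect{2}{Quasitriangular extensions}

We fix a braiding $\RC$, with bicrossing $\kk$ and infinitesimal braiding $L$.
Note that (\ref{I1}) is the transpose of the identity
\begin{equation}\label{deltaX}
\delta(x)=-X_L(x,x).
\end{equation}

\subs{a}{Construction of $(\hat\g,\hat r)$}

\begin{lemma}\label{lem:q}
The space $\q=L_+(\h)+L_-(\h)$ is a Lie subalgebra of $\Der(\g)$. The map
$T=L_+-L_-$ satisfies $[D,T(\zeta)]=T(D\cdot\zeta)$ for $D\in\q$, $\zeta\in\h$.
\end{lemma}

\begin{proof}
Define $\lambda:\kk\to\Der(\g)$ by $\lambda(\xi_1+\eta_2)=L_+(\xi)+L_-(\eta)$.
By (\ref{mixed}), the second component of $[\xi_1,\zeta_1-\zeta_2]$ is
$-L_+(\xi)\cdot\zeta$, and the first component of $[\eta_2,\zeta_1-\zeta_2]$ is
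$L_-(\eta)\cdot\zeta$. Since $\Ker(s)$ is an ideal, we get
$$[a,\zeta_1-\zeta_2]=(\lambda(a)\cdot\zeta)_1-(\lambda(a)\cdot\zeta)_2
\qquad(a\in\kk).$$
So $\lambda$ is dual to the adjoint action on $\Ker(s)$, and it is a Lie algebra
morphism. Its image is $\q$. Applying $\lambda$ to the last identity gives the
second statement.
\end{proof}

Let $\hat\g=\g\rtimes\q$, with $[D,x]=Dx$. Its dimension is at most $3\dim\g$.
Set
$$A=-\sum_iL_-(e^i)\otimes e_i\in\q\otimes\g,\qquad
B=\sum_ie_i\otimes L_+(e^i)\in\g\otimes\q.$$
By (\ref{I2}), $(\id\otimes\ad)(A)=(\ad\otimes\id)(B)$. Call this tensor $C$. It
lies both in $\q\otimes\Der(\g)$ and in $\Der(\g)\otimes\q$, hence in
$\q\otimes\q$. We define
\begin{equation}\label{rhat}
\hat r=A+B-C\in\hat\g\otimes\hat\g.
\end{equation}
The action of $\hat\g$ on its ideal $\g$ is the Lie algebra morphism
$\kappa:\hat\g\to\Der(\g)$, $x+D\mapsto\ad(x)+D$. By the definition of $C$,
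\begin{equation}\label{kappa}
(\kappa\otimes\id)(\hat r)=A,\qquad(\id\otimes\kappa)(\hat r)=B.
\end{equation}
So $[\hat r,x\otimes1+1\otimes y]=X_L(x,y)$ for $x,y\in\g$, and (\ref{deltaX})
gives
\begin{equation}\label{cob}
[x\otimes1+1\otimes x,\hat r]=\delta(x)\qquad(x\in\g).
\end{equation}

\begin{proposition}\label{prop:cybe}
The tensor $\Omega=\hat r+\hat r^{2,1}$ is $\hat\g$-invariant, and
$\CYB(\hat r)=0$.
\end{proposition}

\begin{proof}
Since $\delta(x)$ is antisymmetric, (\ref{cob}) shows that $\Omega$ is
$\g$-invariant. The tensor $\Theta=B+A^{2,1}=\sum_ie_i\otimes T(e^i)$ is
$\q$-invariant by Lemma \ref{lem:q}. Hence so is
$\Omega=\Theta+\Theta^{2,1}-(\ad\otimes\id)(\Theta)$.

Write $\hat r=\Lambda+\Omega/2$, with $\Lambda$ antisymmetric. The invariance of
$\Omega$ gives the usual identity
$\CYB(\hat r)=\CYB(\Lambda)+\frac14[\Omega^{1,3},\Omega^{2,3}]$, in which both
terms are totally antisymmetric. So $\CYB(\hat r)\in\wedge^3\hat\g$. By
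(\ref{kappa}) and (\ref{cob}),
\begin{equation}\label{third}
\begin{split}
&(\id\otimes\id\otimes\kappa)\CYB(\hat r)
=[\hat r^{1,2},B^{1,3}+B^{2,3}]+[B^{1,3},B^{2,3}]\\
&\quad=-\sum_i\delta(e_i)\otimes L_+(e^i)
+\sum_{i,j}e_i\otimes e_j\otimes[L_+(e^i),L_+(e^j)].
\end{split}
\end{equation}
This is zero because $L_+$ is a morphism. By antisymmetry,
$\CYB(\hat r)\in\Ker(\kappa)^{\otimes3}$.

Let $p:\hat\g\to\g$ be the linear projection along $\q$. It is injective on
$\Ker(\kappa)$, since $\kappa$ is injective on $\q$. So it suffices to show that
$p^{\otimes3}\CYB(\hat r)=0$. Give weight $1$ to $\g$ and weight $0$ to $\q$.
The bracket of $\hat\g$ does not increase the total weight, and all components
of $\hat r$ have weight $\leq1$. So all components of $\CYB(\hat r)$ have weight
$\leq2$, and its component in $\g^{\otimes3}$ is zero.
\end{proof}

\subs{b}{Proof of Theorem \ref{thm:ext}}

By Proposition \ref{prop:cybe}, the coboundary of $\hat r$ makes
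$(\hat\g,\hat r)$ a quasitriangular Lie bialgebra. By (\ref{cob}), $\g$ is a
sub-bialgebra, so the restriction map $\sigma:\hat\g^*\to\h$ is a surjective Lie
bialgebra morphism. For $a\in\hat\g$ and $\eta\in\hat\g^*$, we have
$\sigma(\ad(a)\cdot\eta)=\kappa(a)\cdot\sigma(\eta)$. By (\ref{kappa}),
$\kappa\circ\hat r_\pm=L_\pm\circ\sigma$. Formula (\ref{mixed}) then shows that
$\sigma\oplus\sigma$ is a Lie algebra morphism from the bicrossing of
$\RC_{\hat r}$ to $\kk$. Integrating it and using (\ref{Phi}), we get
$(\sigma\times\sigma)\circ\hat\Phi=\Phi\circ(\sigma\times\sigma)$, where
$\hat\Phi$ is the map inducing $\RC_{\hat r}$. This says that $\RC_{\hat r}$
restricts to $\RC$. \qed

\subs{c}{Proof of Theorem \ref{thm:center}}

Assume that $\ad:\g\to\Der(\g)$ is injective, and let $\RC$ be a braiding. The
two expressions of $C$ show that it lies in $\ad(\g)\otimes\ad(\g)$, so
$C=(\ad\otimes\ad)(r)$ for a unique $r\in\g\otimes\g$. By injectivity,
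$A=(\ad\otimes\id)(r)$ and $B=(\id\otimes\ad)(r)$. So $r$ is the only tensor
such that $X_L(x,y)=[r,x\otimes1+1\otimes y]$, and by (\ref{deltaX}) its
coboundary is $\delta$. Computation (\ref{third}), with $(r,\ad)$ in place of
$(\hat r,\kappa)$, gives $(\id\otimes\id\otimes\ad)\CYB(r)=0$. So $\CYB(r)=0$
and $\RC=\RC_r$.

Let now $z\neq0$ be central. If $\g$ has a quasitriangular structure $r$, then
$r+z\otimes z$ is another one with the same braiding. If it has none and
$\Braid(\g)\neq\emptyset$, the map is not surjective. \qed

\begin{remark}\label{rem:ex}
Let $\g$ be abelian, with $\delta\neq0$. It has no quasitriangular structure.
But $L_+(\xi)\cdot\eta=[\xi,\eta]$, $L_-=0$ defines an element of $\Inf(\g)$. So
a proper extension is needed in Theorem \ref{thm:ext}.
\end{remark}

\sect{3}{Computation of lifts}

In this section, $r$ is a quasitriangular structure, $\rho=\rho_r$, and $\kk$,
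$\Gamma$, $\Phi$ are attached to $\RC_r$. We compute the differential of $\rho$
in its first variable by raising the first identity of (\ref{hex}) to the $n$-th
power and keeping the term linear in $n$.

\subs{a}{Powers in $\Gamma$}

Let $t$ be an indeterminate. Define $a(t),b(t)$ in $G^*$ and $\zeta',\zeta''$ in
$\h$, as functions of $(u,v)\in G^*\times G^*$, by
$$\log(u_1v_2)=\zeta'_1+\zeta''_2,\qquad
\exp\big(t\log(u_1v_2)\big)=a(t)_1\,b(t)_2.$$
The coordinates of $a(t)$ and $b(t)$ are formal series in $(u,v)$ with
coefficients in $\KM[t]$, and
\begin{equation}\label{bt}
\log b(t)=t\zeta''+O(t^2).
\end{equation}

\begin{lemma}\label{lem:LR}
Set $(u^{(j)},v^{(j)})=\Phi^j(u,v)$. For any integer $n\geq0$,
$$a(n)=u^{(0)}u^{(1)}\cdots u^{(n-1)},\qquad
b(n)=v^{(n-1)}\cdots v^{(1)}v^{(0)}.$$
\end{lemma}

\begin{proof}
This follows by induction on $n$, because (\ref{Phi}) gives
$(u_1v_2)^n=u_1(v_2u_1)^{n-1}v_2=u_1\big(u^{(1)}_1v^{(1)}_2\big)^{n-1}v_2$.
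\end{proof}

\subs{b}{The differential of $\rho$}

Let $P=\OC\bo\OC$, with maximal ideal $\n$. For $f\in P$, define
$\nabla f\in\g\otimes P$ by
$$\langle\theta,\nabla f(u,v)\rangle
=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}f(e^{\varepsilon\theta}u,v)
\qquad(\theta\in\h).$$

\begin{proposition}\label{prop:grad}
We have $\nabla\rho=-r_-(\zeta'')$.
\end{proposition}

\begin{proof}
Since $\{\OC,\OC\}\subset\m$, the ideal $\m^2$ is Poisson. So
$$(\OC/\m^2)\otimes P=P\oplus(\g\otimes P)$$
is a Poisson quotient of $\OC^{\bar\otimes3}$. Its bracket extends that of $P$,
and
$$\{f,y\otimes g\}=y\otimes\{f,g\},\qquad
\{x\otimes f,y\otimes g\}=[x,y]\otimes fg.$$
The subspace $\n^2\oplus(\g\otimes\n)$ is a pronilpotent Lie algebra, hence a
group for $\star$. We view the elements of $\g\otimes\n$ as $\g$-valued
functions. On them, $\star$ is the pointwise CBH product of $\g$.

Let $\varphi\in\g\otimes\m$ be the class of $\rho$ modulo $\m^2\bo\OC$. The
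image of the second identity of (\ref{hex}) in our quotient is
\begin{equation}\label{anti}
\varphi(vv')=\varphi(v')\star\varphi(v).
\end{equation}
So $v\mapsto e^{-\varphi(v)}$ is a morphism from $G^*$ to the formal group of
$\g$. Its differential is $r_-$, because the class of $\rho$ is $r$. Therefore
$\varphi(v)=-r_-(\log v)$.

We now regard $\varphi$ as the function $(u,v)\mapsto\varphi(v)$, which belongs
to $\g\otimes\n$. The images of $(\Delta\otimes\id)(\rho)$, $\rho^{1,3}$ and
$\rho^{2,3}$ are $\rho+\nabla\rho$, $\varphi$ and $\rho$. So the first identity
of (\ref{hex}) becomes
$$\rho+\nabla\rho=\varphi\star\rho.$$
Since $\exp(V_\rho)=\RC_r$, we have $\rho\star f\star(-\rho)=f\circ\Phi$ for
$f\in\g\otimes\n$. Taking $n$-th powers for $\star$, we get
$$n(\rho+\nabla\rho)=\varphi\star(\varphi\circ\Phi)\star\cdots\star
(\varphi\circ\Phi^{n-1})\star(n\rho).$$
By (\ref{anti}) and Lemma \ref{lem:LR}, the product of the first $n$ factors is
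$\varphi(b(n))$. So the identity
$$t(\rho+\nabla\rho)=\big(-r_-(\log b(t))\big)\star(t\rho)$$
holds for all integers $t\geq0$. Each coefficient of each side is a polynomial
in $t$, so it holds identically. Both factors on the right vanish at $t=0$, so
the brackets of the CBH series are $O(t^2)$. Comparing the coefficients of $t$
and using (\ref{bt}), we get $\rho+\nabla\rho=-r_-(\zeta'')+\rho$.
\end{proof}

\subs{c}{Proof of Theorem \ref{thm:formula}}

\begin{lemma}\label{lem:psi}
The map $\psi:\kk\to\dd$, $\xi_1+\eta_2\mapsto r_+(\xi)+\eta$, is a Lie algebra
morphism.
\end{lemma}

\begin{proof}
It is a morphism on each summand. By invariance of the form, the $\h$-component
of $[r_+(\xi),\eta]$ is $L_+(\xi)\cdot\eta$, and the pairing of its
$\g$-component with $\theta\in\h$ is
\begin{align*}
\langle[\eta,\theta],r_+(\xi)\rangle
&=-\langle\xi,[r_-(\eta),r_-(\theta)]\rangle\\
&=\langle L_-(\eta)\cdot\xi,r_-(\theta)\rangle
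=-\langle\theta,r_+(L_-(\eta)\cdot\xi)\rangle.
\end{align*}
By (\ref{mixed}), this means that $[r_+(\xi),\eta]=\psi([\xi_1,\eta_2])$.
\end{proof}

For $(u,v)=(e^\xi,e^\eta)$, set $W=\log(e^{r_+(\xi)}e^\eta)$ and
$F(u,v)=\frac12(W|W)$. By Lemma \ref{lem:psi},
$$W=\psi(\log(u_1v_2))=r_+(\zeta')+\zeta''.$$
If $u$ is replaced by $e^{\varepsilon\theta}u$, then $e^W$ is replaced by
$e^{\varepsilon r_+(\theta)}e^W$. The derivative of $W$ at $\varepsilon=0$ is
$$\frac{\ad W}{e^{\ad W}-1}\big(r_+(\theta)\big).$$
It differs from $r_+(\theta)$ by an element of the image of $\ad W$, which is
orthogonal to $W$. Hence
$$\langle\theta,\nabla F\rangle=(r_+(\theta)\,|\,W)
=\langle\zeta'',r_+(\theta)\rangle=-\langle\theta,r_-(\zeta'')\rangle.$$
By Proposition \ref{prop:grad}, $\nabla(F-\rho)=0$, so $F-\rho$ does not depend
on $u$. At $u=1$, we have $\rho=0$ and $F=\frac12(\eta|\eta)=0$. So $\rho=F$.
\qed

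\subs{d}{Consequences}

\noindent{\it Expansion.} Set $x=r_+(\xi)$. The element
$\log(e^{-x}e^{-\eta})=-\log(e^\eta e^x)$ is conjugate to $-W$, so $\rho$ is
even in $(\xi,\eta)$. The first terms of the CBH series give
$$\rho(e^\xi,e^\eta)=\langle\xi\otimes\eta,r\rangle
-\frac1{24}\big([x,\eta]\,\big|\,[x,\eta]\big)+(\text{order}\geq6).$$
Over $\mathbb R$ or $\mathbb C$, the CBH series converges near $0$, hence so
does $\rho$.

\medskip\noindent{\it The pairing.} It is suggested in \cite{EGH} to describe
$\rho$ as a bilinear form on $U(\h)$. Let $\varpi:U(\dd)\simeq S(\dd)\to\dd$ be
the projection on degree one, so that $\varpi(e^W)=W$. Then for $f,g\in U(\h)$,
$$\langle\rho,f\otimes g\rangle=\frac12\sum
\big(\varpi(w_{(1)})\,\big|\,\varpi(w_{(2)})\big),\qquad w=r_+(f)\,g\in U(\dd).$$

\medskip\noindent{\it The flow.} The automorphism $\exp(tV_\rho)$ is induced by
$$(u,v)\mapsto\big(a(t)^{-1}a(t+1),\ b(t+1)b(t)^{-1}\big).$$
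This holds for integers $t\geq0$ by Lemma \ref{lem:LR}, and the coefficients of
both sides are polynomial in $t$.

\medskip\noindent{\it The factorizable case.} Assume that $r+r^{2,1}$ is
nondegenerate, and let $|\cdot|^2$ be the inverse quadratic form on $\g$. The
maps $p_\pm:\dd\to\g$, $x+\eta\mapsto x+r_\pm(\eta)$, are Lie algebra morphisms
(\cite[Lemma 1.7]{EK2}, applied to $r$ and $-r^{2,1}$), and
$(w|w)=|p_+(w)|^2-|p_-(w)|^2$. Writing $u_\pm=e^{r_\pm(\log u)}$, we get
$$\rho(u,v)=\tfrac12\big|\log(u_+v_+)\big|^2-\tfrac12\big|\log(u_+v_-)\big|^2.$$
For example, let $\g=\mathfrak{sl}_2$ and $r=e\otimes f+\frac14h\otimes h$, so
that $|x|^2=\operatorname{tr}(x^2)$. If
$$u_+=\begin{pmatrix}e^a&0\\X&e^{-a}\end{pmatrix},\qquad
v_-=\begin{pmatrix}e^{-b}&-Y\\0&e^b\end{pmatrix},$$
then $u_+v_+$ has eigenvalues $e^{\pm(a+b)}$ and $u_+v_-$ has trace
$2\cosh(a-b)-XY$. So
$$\rho(u,v)=(a+b)^2-\operatorname{arccosh}^2\big(\cosh(a-b)-XY/2\big).$$
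The dilogarithm which appears in the factors of $R$ is thus absent from the
logarithm of their product.

\sect{4}{Quantum versions}

We use the duality between QUE and QFSH algebras (\cite{Dr1}, \cite{Ga}).

\subs{a}{Proof of Theorem \ref{thm:quant}}

Let $H=Q(\h_\hbar)$, with product $m$. Consider the {\it diagrams} consisting of
a QUE algebra $E$ and Hopf algebra morphisms $i_1,i_2:H\to E$, $s:E\to H$, such
that $si_1=si_2=\id$, and such that $i_1$ and $i_2$ identify the classical limit
of $E$ with the vector space $\h\oplus\h$.

Since $Q$ is an equivalence, isomorphism classes of diagrams correspond to
isomorphism classes of the analogous diagrams of Lie bialgebras over
$\KM[[\hbar]]$. In such a diagram $i_1\oplus i_2$ is bijective, because it is so
modulo $\hbar$. These classes are therefore the bicrossings on
$\h_\hbar\oplus\h_\hbar$. The argument of Subsection 1.b is valid over
$\KM[[\hbar]]$ and identifies them with $\Inf(\g_\hbar)$.

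By transposition, $\Braid(\OC_\hbar)$ is the set of coalgebra automorphisms
$\Psi$ of $H\ho H$ which fix the elements $a\otimes1$ and $1\otimes b$ and
satisfy $m\Psi=m^\op$ and
\begin{equation}\label{Psi}
\Psi(m\otimes\id)=(m\otimes\id)\Psi^{2,3}\Psi^{1,3},\quad
\Psi(\id\otimes m)=(\id\otimes m)\Psi^{1,2}\Psi^{1,3}.
\end{equation}
Given a diagram, the maps $j(a\otimes b)=i_1(a)i_2(b)$ and
$j'(a\otimes b)=i_2(b)i_1(a)$ are coalgebra morphisms $H\ho H\to E$. They are
bijective modulo $\hbar$ by the Poincar\'e-Birkhoff-Witt theorem, hence
bijective. Set $\Psi=j^{-1}j'$. It fixes $a\otimes1$ and $1\otimes b$. Applying
$s$ gives $m\Psi=m^\op$, and the associativity of $E$ gives (\ref{Psi}).

Conversely, given $\Psi$, define a product on the coalgebra $E=H\ho H$ by
$$(a\otimes b)*(a'\otimes b')=(a\otimes1)\,\Psi(a'\otimes b)\,(1\otimes b').$$
It has unit $1\otimes1$, it is associative by (\ref{Psi}), and it is a coalgebra
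morphism. The reduction of our braiding modulo $\hbar$ belongs to $\Braid(\g)$.
By the proof of Proposition \ref{prop:bic}, $E/\hbar E$ is the enveloping
algebra of its bicrossing. So $E$ is a QUE algebra. With $i_1(a)=a\otimes1$,
$i_2(b)=1\otimes b$ and $s=m$, it forms a diagram.

These two constructions are inverse to each other, and modulo $\hbar$ they are
those of Proposition \ref{prop:bic}. The last statement of the theorem follows
from the inclusion $\Inf(\g)\subset\Inf(\g[[\hbar]])$. \qed

\subs{b}{The logarithm of a universal $R$-matrix}

Let $(U,R)$ be a quasitriangular QUE algebra quantizing $(\g,r)$, and let
$(\DC,\RD)$ be the quantum double of $U$, with antipode $S$. We recall three
standard facts (\cite{Dr1}, \cite{Ga}, \cite{Dr2}).
\begin{enumerate}
\item $\DC$ contains as Hopf subalgebras $U$ and its co-opposite dual QUE
algebra $U^\vee$. The product $U^\vee\ho U\to\DC$ is bijective. We have
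$\RD=\sum a_i\otimes b_i\in U\ho U^\vee$, and $R=(\id\otimes\pi)(\RD)$ for a
Hopf algebra morphism $\pi:U^\vee\to U$.
\item The maps $f\mapsto(f\otimes\id)(\RD)$ and $f\mapsto(\id\otimes f)(\RD)$
identify $U^*$ and $(U^\vee)^*$ with the QFSH subalgebras of $U^\vee$ and $U$.
These subalgebras contain all group-like elements, which correspond to the
characters of $U$ and $U^\vee$.
\item The element $\ud=\sum S(b_i)a_i$ satisfies
$\Delta(\ud)=(\RD^{2,1}\RD)^{-1}(\ud\otimes\ud)$. The element $z=\ud S(\ud)$ is
central, and $\Delta(z)=(\RD^{2,1}\RD)^{-2}(z\otimes z)$.
\end{enumerate}
We call {\it Casimir element} a central element $c\in\hbar\DC$ such that
$$\Delta(c)=c\otimes1+1\otimes c+\log(\RD^{2,1}\RD).$$
By (3), $-\frac12\log z$ is always one. For the quantization of \cite{EK1},
$\DC$ is $U(\dd)[[\hbar]]$ with its coproduct conjugated by a twist $J$, and
$\RD^{2,1}\RD=J^{-1}\exp\big(\hbar\sum(e_i\otimes e^i+e^i\otimes e_i)\big)J$. In
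that case one can take $c=\frac\hbar2\sum(e_ie^i+e^ie_i)$.

\begin{theorem}\label{thm:logR}
Let $c$ be a Casimir element. There are characters $\chi$ of $U$ and $\chi'$ of
$U^\vee$ such that $e^c\ud=k\ell^{-1}$, where $k=(\chi\otimes\id)(\RD)$ and
$\ell=(\id\otimes\chi')(\RD)$. The normal ordering map
$$N:U\ho U^\vee\to\DC,\qquad
a\otimes b\mapsto\sum\chi(a_{(2)})\,\chi'(b_{(1)})\,S(b_{(2)})\,a_{(1)},$$
is bijective, and
$$\log R=\log\chi(\ell)-(\id\otimes\pi)\big(N^{-1}(c)\big).$$
\end{theorem}

\begin{proof}
By (3), $e^c\ud$ is group-like. By (1), $\DC=U^\vee\ho U$ as a coalgebra, so
$e^c\ud=k\ell^{-1}$ with $k\in U^\vee$ and $\ell\in U$ group-like. Both are
congruent to $1$ modulo $\hbar$, and (2) provides $\chi$ and $\chi'$.

We have $N=\mu\circ(\tau\otimes\tau')$, where $\mu(a\otimes b)=S(b)a$ is
bijective by (1), and $\tau=(\id\otimes\chi)\Delta$,
$\tau'=(\chi'\otimes\id)\Delta$ are algebra automorphisms of $U$ and $U^\vee$.
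So $N$ is bijective. The identities $(\Delta\otimes\id)(\RD)=\RD^{1,3}\RD^{2,3}$
and $(\id\otimes\Delta)(\RD)=\RD^{1,3}\RD^{1,2}$ give
$(\tau\otimes\id)(\RD)=\RD(1\otimes k)$ and
$(\id\otimes\tau')(\RD)=\RD(\ell\otimes1)$. Since $\tau(\ell)=\chi(\ell)\ell$,
we get
$$(\tau\otimes\tau')(\RD)=\chi(\ell)M,\qquad\text{where }M=\RD(\ell\otimes k).$$
Now $\mu(M)=k^{-1}\ud\,\ell=e^{-c}$ is central, so
$$\mu\big(M(a\otimes b)\big)=S(b)\,\mu(M)\,a=e^{-c}\mu(a\otimes b).$$
By induction, $\mu(M^n)=e^{-nc}$ for all $n\geq0$. Since $M\equiv1$ modulo
$\hbar$, it follows that $\mu(\log M)=-c$. Therefore
$N(\log\RD)=\log\chi(\ell)-c$. As $N(1\otimes1)=1$, the result follows by
applying $(\id\otimes\pi)\circ N^{-1}$.
\end{proof}

\end{document}
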